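# Primitive Strings with Two Holes Are Not Context-Free

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-empty string is primitive if it is not a power of a shorter string. Dömösi, Horváth, and Ito conjectured in 1991 that the primitive strings do not form a context-free language. We settle the corresponding question for three established variants of primitivity.

1. For every $h\ge 2$, the primitive partial strings with exactly $h$ holes do not form a context-free language, even over a binary alphabet.
2. The strings that remain primitive under a bounded number of insertions, deletions, or substitutions do not form a context-free language. For one insertion, this proves in a stronger form a conjecture of Srivastava and Kapoor.
3. For an antimorphic involution $\theta$, such as reversal or the Watson–Crick complement, the $\theta$-primitive strings form a context-free language only in the degenerate case where they are all single letters.

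The three results follow from one convexity property of bounded context-free languages. The original conjecture, which is the case $h=0$, remains open, as does the case $h=1$.

## 1 Introduction

A *proper power* is a string $V^r$ with $V$ non-empty and $r\ge2$. A non-empty string is *primitive* if it is not a proper power. Throughout, $\Sigma$ is a finite alphabet with at least two letters, and $Q$ is the language of primitive strings over $\Sigma$.

Dömösi, Horváth, and Ito [6] conjectured that $Q$ is not context-free. It is known that $Q$ is neither linear nor deterministic context-free (see Lischke's survey [11]), and Petersen [14] showed that it has no unambiguous grammar. For general grammars, the pumping lemma, Ogden's lemma, and the interchange lemma all fail to give a contradiction.

Several stricter notions of primitivity have been studied.

A *partial string* [2] may contain *holes*, written $\diamond$, which stand for unknown letters. It is *primitive* if every way of filling its holes gives a primitive string [3]. Nayak and Kapoor [12] showed that the language of primitive partial strings is not regular, linear, or deterministic context-free.

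Păun, Santean, Thierrin, and Yu [13] introduced *robust* primitive strings, which remain primitive after a point mutation. Srivastava and Kapoor [15] proved that the strings robust against one insertion do not form a regular language. They conjectured that this language is not deterministic context-free.

Finally, Czeizler, Kari, and Seki [4] introduced *$\theta$-primitive* strings. Their definition treats a string and its image under an involution $\theta$ as copies of each other, as is natural for DNA.

**Our contributions.** We start with partial strings. If the number of holes is unrestricted, there is an arithmetic obstruction to context-freeness: the partial string $ab\diamond^{n-2}$ is primitive exactly when $n$ is prime. This says nothing about a bounded number of holes, which is the setting close to $Q$. We show that two holes suffice.

**Theorem 1.1.** *For every $h\ge2$, the language of primitive partial strings over $\Sigma$ with exactly $h$ holes is not context-free. The same holds for at most $h$ holes.*

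Next, let $O$ be a non-empty subset of the single-letter operations insertion, deletion, and substitution. A non-empty string is *$(O,t)$-robust* if no sequence of at most $t$ operations from $O$ turns it into a proper power. The empty sequence is allowed, so robust strings are primitive.

**Theorem 1.2.** *For every such $O$ and every $t\ge1$, the language of $(O,t)$-robust strings over $\Sigma$ is not context-free.*

With $O=\{\text{insertion}\}$ and $t=1$, this implies the conjecture of [15].

An *antimorphic involution* is a map $\theta:\Sigma^*\to\Sigma^*$ that permutes the letters and satisfies $\theta(\theta(X))=X$ and $\theta(XY)=\theta(Y)\theta(X)$. Its *orbits* are the sets $\{a,\theta(a)\}$ for $a\in\Sigma$. A non-empty string is *$\theta$-primitive* if it does not belong to $V\{V,\theta(V)\}^+$ for any non-empty $V$.

**Theorem 1.3.** *Let $\theta$ be an antimorphic involution. The language of $\theta$-primitive strings is context-free if and only if $\theta$ has a single orbit.*

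The same proof shows that the primitive strings that are not palindromes do not form a context-free language.

Each proof uses a family of strings with three long runs. If the language is context-free, the admissible triples of run lengths are a finite union of multidimensional arithmetic progressions, and each step of a progression changes at most two runs. We exhibit two planes of forbidden triples. A suitable progression cannot cross these planes, and this restricts its steps enough to give a contradiction.

We do not prove the conjecture for $Q$ itself, and we do not decide the case of exactly one hole. In both cases we know of no family that supplies the second forbidden plane.

**Related work.** Our starting point is the description of bounded context-free languages by Ginsburg and Spanier [7, 8]. Kászonyi and Katsura [9] used this theory in the opposite direction, proving that $Q\cap(ab^*)^n$ is context-free for infinitely many $n$. Leroux, Penelle, and Sutre [10] used cones to study which integral polyhedra define context-free languages. Section 3 takes a similar geometric view, but applies to sets of which only one ray and a few forbidden directions are known.

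Two other subsets of $Q$ are known not to be context-free: the Lyndon words [1] and the abelian primitive strings [5]. The primitive strings that are *not* robust against one insertion are also known not to form a context-free language [15]. This does not decide the question for the robust ones.

**Roadmap.** Section 2 fixes notation and recalls the Ginsburg–Spanier theorem. Section 3 proves the convexity property and derives two obstructions from it. Sections 4, 5, and 6 prove Theorems 1.1, 1.2, and 1.3.

## 2 Preliminaries

**Strings and vectors.** We write $\mathbb N=\{0,1,2,\dots\}$ and number the positions of a string from $0$. The coordinates of a vector $x\in\mathbb Q^3$ are $x_1,x_2,x_3$, and vectors are compared coordinatewise. A vector in $\mathbb N^3$ is *sparse* if it has exactly one or two non-zero coordinates.

For a finite set $P\subseteq\mathbb N^3$, we write $\mathbb NP$ and $\mathbb ZP$ for the sets of linear combinations of $P$ with coefficients in $\mathbb N$ and $\mathbb Z$. The *open cone* of $P$ is

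$$\mathcal C(P)=\Big\{\sum_{p\in P}\varphi_p\,p \;:\; \varphi_p\in\mathbb Q,\ \varphi_p>0\text{ for all }p\in P\Big\}.$$

**Context-free sets.** Let $c_1,c_2,c_3$ be distinct letters. A set $S\subseteq\mathbb N^3$ is *context-free* if the language $\{c_1^{x_1}c_2^{x_2}c_3^{x_3}:x\in S\}$ is context-free. We need the following part of the Ginsburg–Spanier theorem.

**Lemma 2.1** ([8]; see also [7, Section 5.4]). *Every context-free set $S\subseteq\mathbb N^3$ is a finite union of sets $c+\mathbb NP$, where $c\in\mathbb N^3$ and $P$ is a finite set of sparse vectors.*

The next lemma turns a context-free language into a context-free set.

**Lemma 2.2.** *Let $L$ be a context-free language, let $G,U_1,U_2,U_3$ be strings, and let $s\in\mathbb N^3$. For $x\in\mathbb N^3$ with $x\ge s$, put*

$$W(x)=U_1\,G^{x_1-s_1}\,U_2\,G^{x_2-s_2}\,U_3\,G^{x_3-s_3}.$$

*Then $S=\{x\ge s: W(x)\in L\}$ is a context-free set.*

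*Proof.* Take three more letters $d_1,d_2,d_3$, and let $\mu$ be the morphism with $\mu(d_i)=U_i$ and $\mu(c_i)=G$. The language

$$\mu^{-1}(L)\cap d_1c_1^*\,d_2c_2^*\,d_3c_3^*$$

is context-free by the standard closure properties. Its image under the morphism $d_i\mapsto c_i^{s_i}$, $c_i\mapsto c_i$ is $\{c_1^{x_1}c_2^{x_2}c_3^{x_3}:x\in S\}$. ∎

## 3 Geometric Properties of Context-Free Sets

A progression $c+\mathbb NP$ can cross a plane without meeting it, for instance because of parity. To remove such effects, we look only at highly divisible points.

**Definition 3.1** (Stable vectors and walls). Let $S\subseteq\mathbb N^3$. A vector $f\in\mathbb Q^3$ with positive coordinates is *stable* for $S$ if $k!\,f\in S$ for all sufficiently large $k$. A linear form $\ell$ with rational coefficients is a *wall* of $S$ if $\ell(f)\neq0$ for every stable $f$.

### 3.1 Cones of stable vectors

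**Lemma 3.2.** *Let $S$ be a context-free set and let $e$ be stable for $S$. There is a finite set $P$ of sparse vectors such that:*

1. *$e\in\mathcal C(P)$;*
2. *every vector of $\mathcal C(P)$ is stable for $S$;*
3. *if $\ell$ is a wall of $S$ with $\ell(e)>0$, then $\ell(p)\ge0$ for all $p\in P$.*

*Proof.* By Lemma 2.1, one set $c_0+\mathbb NP_0\subseteq S$, with all vectors of $P_0$ sparse, contains $k!\,e$ for all $k$ in an infinite set $I$ of positive integers. For each $k\in I$, fix coefficients $\lambda_p(k)\in\mathbb N$ with

$$k!\,e=c_0+\sum_{p\in P_0}\lambda_p(k)\,p .$$

Every infinite sequence of natural numbers has an infinite subsequence that is constant or strictly increasing. After shrinking $I$ once for each $p\in P_0$, we may assume that each $\lambda_p$ is constant or strictly increasing on $I$. Let $P$ consist of those $p$ for which $\lambda_p$ is strictly increasing. Adding the constant terms to $c_0$ gives a vector $c$ such that $c+\mathbb NP\subseteq S$ and

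$$k!\,e=c+\sum_{p\in P}\lambda_p(k)\,p\qquad\text{for all }k\in I. \tag{1}$$

Choose $k<k'$ in $I$ and put $D=k'!-k!>0$. Subtracting the two instances of (1) gives

$$De=\sum_{p\in P}\big(\lambda_p(k')-\lambda_p(k)\big)\,p .$$

All these coefficients are positive, which proves the first claim. The equation also shows that $De\in\mathbb ZP$.

Now choose $k''\in I$ with $k''\ge D$. Then $D$ divides $k''!$, so $k''!\,e\in\mathbb ZP$, and (1) yields $c\in\mathbb ZP$. Write $c=\sum_{p\in P}\gamma_p\,p$ with $\gamma_p\in\mathbb Z$.

Let $f=\sum_{p\in P}\varphi_p\,p$ with all $\varphi_p$ positive and rational. Since $e\in\mathcal C(P)$ has positive coordinates, each coordinate is positive in some vector of $P$. Hence $f$ has positive coordinates. Moreover,

$$k!\,f=c+\sum_{p\in P}(k!\,\varphi_p-\gamma_p)\,p .$$

For all sufficiently large $k$, each coefficient $k!\,\varphi_p-\gamma_p$ is a non-negative integer, so $k!\,f\in S$. This proves the second claim.

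For the third claim, suppose that $\ell(e)>0$ and $\ell(p)<0$ for some $p\in P$. The vector

$$f=e+\frac{\ell(e)}{-\ell(p)}\,p$$

lies in $\mathcal C(P)$ and is therefore stable. It satisfies $\ell(f)=0$, so $\ell$ is not a wall. ∎

### 3.2 Two obstructions

In the applications of the first obstruction, the two walls come from squares and the vector $(1,1,1)$ comes from cubes.

**Lemma 3.3.** *Let $S$ be a context-free set with walls $x_2+x_3-x_1$ and $x_1+x_2-x_3$. If $(q,1,q)$ is stable for some positive integer $q$, then $(1,1,1)$ is stable.*

*Proof.* Apply Lemma 3.2 to $e=(q,1,q)$. Both walls take the value $1$ at $e$, so every $p\in P$ satisfies

$$|p_1-p_3|\le p_2 .$$

Split $P$ into $P'=\{p\in P:p_2=0\}$ and $P''=P\setminus P'$. Every vector of $P'$ is a multiple of $(1,0,1)$. A vector $p\in P''$ has $p_1=0$ or $p_3=0$, because it is sparse. Hence

$$p_1+p_3=|p_1-p_3|\le p_2\qquad\text{for all }p\in P''. \tag{2}$$

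Write $e$ as a combination of $P$ with positive rational coefficients, and let $e'$ and $e''$ be the contributions of $P'$ and $P''$. For some rational $\alpha\ge0$,

$$e'=(\alpha,0,\alpha),\qquad e''=(q-\alpha,\,1,\,q-\alpha).$$

By (2), we have $2(q-\alpha)\le1$, that is, $\alpha\ge q-\tfrac12$. Thus $\beta=(\alpha-q+1)/\alpha$ is a positive rational number, and

$$(1,1,1)=\beta e'+e''\in\mathcal C(P).$$

By Lemma 3.2, this vector is stable. ∎

In the application of the second obstruction, one wall comes from squares and the other from a mirror symmetry.

**Lemma 3.4.** *Let $S$ be a context-free set with walls $x_1-x_3$ and $x_1+x_3-x_2$. Then $(3,3,1)$ is not stable.*

*Proof.* Suppose that $e=(3,3,1)$ is stable, and apply Lemma 3.2. Both walls are positive at $e$, so every $p\in P$ satisfies $p_3\le p_1$ and $p_2\le p_1+p_3$.

If $p_1=0$, these inequalities force $p=0$, which is not sparse. Hence $p_1>0$, and sparseness gives $p_2=0$ or $p_3=0$. In either case $p_2+p_3\le p_1$. This inequality then holds on all of $\mathcal C(P)$, but it fails for $e$. ∎

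## 4 Primitive Partial Strings

Fix $h\ge2$ and distinct letters $a,b\in\Sigma$. For $x\ge(1,h-1,1)$, let

$$W(x)=b\,a^{x_1-1}\;\diamond^{h-1}a^{x_2-(h-1)}\;\diamond\,a^{x_3-1}.$$

This partial string has length $n=x_1+x_2+x_3$. Its only $b$ is at position $0$. Its $h$ holes are at positions $x_1,\dots,x_1+h-2$ and $x_1+x_2$.

**Lemma 4.1.** *The partial string $W(x)$ is non-primitive if and only if $n$ has a divisor $r\ge2$ such that all the positions $n/r,\,2n/r,\,\dots,\,(r-1)n/r$ are holes.*

*Proof.* If these positions are holes, fill them with $b$ and fill the other holes with $a$. The result is $(ba^{n/r-1})^r$.

Conversely, suppose that some filling equals $V^r$ with $r\ge2$. Then $V$ begins with $b$, so the filling has a $b$ at each of the listed positions. In $W(x)$, every position other than $0$ holds $a$ or a hole. Hence the listed positions are holes. ∎

**Lemma 4.2.** *Let $N=2q+1$ be a prime greater than $h+1$. For every integer $m\ge h(h+1)$, the partial string $W(mq,m,mq)$ is primitive.*

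*Proof.* Suppose otherwise, and take $r$ from Lemma 4.1. There are only $h$ holes, so $2\le r\le h+1<N$. Since $N$ is prime, $N/r$ is not an integer. The position $n/r=Nm/r$ is therefore at distance at least $m/r\ge h$ from every multiple of $m$. However, every hole is at distance at most $h-2$ from a multiple of $m$. Thus $n/r$ is not a hole, a contradiction. ∎

*Proof of Theorem 1.1.* Suppose that one of the two languages is context-free. Every $W(x)$ has exactly $h$ holes, so Lemma 2.2 shows that

$$S=\{x\ge(1,h-1,1): W(x)\text{ is primitive}\}$$

is context-free. By Lemma 4.1, we have $x\notin S$ in each of the following cases.

- If $x_1=x_2+x_3$, then $n/2=x_1$ is a hole.
- If $x_3=x_1+x_2$, then $n/2=x_1+x_2$ is a hole.
- If $x_1=x_2=x_3$, then $n/3=x_1$ and $2n/3=x_1+x_2$ are holes.

These conditions are invariant under scaling. Hence $x_2+x_3-x_1$ and $x_1+x_2-x_3$ are walls of $S$, and $(1,1,1)$ is not stable. By Lemma 4.2, some vector $(q,1,q)$ is stable. This contradicts Lemma 3.3. ∎

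## 5 Robust Primitive Strings

Fix $O$, an integer $t\ge1$, and distinct letters $a,b\in\Sigma$. Put $s=t$ if $O$ contains substitution, and $s=0$ otherwise. For $x\ge(s,s,s)$, let

$$W(x)=b^t a^{x_1-s}\;b^t a^{x_2-s}\;b^t a^{x_3-s}.$$

We call the three displayed copies of $b^t$ the *blocks*.

**Lemma 5.1.** *If $x_1=x_2+x_3$, or $x_3=x_1+x_2$, or $x_1=x_2=x_3$, then $W(x)$ is not $(O,t)$-robust.*

*Proof.* If $x_1=x_2=x_3$, then $W(x)$ is a cube. Under either of the other conditions, we obtain a square with $t$ operations.

*Case 1: $O$ contains substitution, so $s=t$.* If $x_1=x_2+x_3$, replacing the third block by $a^t$ gives $(b^ta^{x_1-t})^2$. If $x_3=x_1+x_2$, replacing the second block by $a^t$ gives $(b^ta^{x_3-t})^2$.

*Case 2: $s=0$ and $O$ contains deletion.* If $x_1=x_2+x_3$, deleting the third block gives $(b^ta^{x_1})^2$. If $x_3=x_1+x_2$, deleting the second block gives $(b^ta^{x_3})^2$.

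*Case 3: $O$ contains only insertion, so $s=0$.* If $x_1=x_2+x_3$, insert $b^t$ after the first $x_2$ letters of the run $a^{x_1}$. This gives $(b^ta^{x_2}b^ta^{x_3})^2$. If $x_3=x_1+x_2$, insert $b^t$ after the first $x_1$ letters of the run $a^{x_3}$. This gives $(b^ta^{x_1}b^ta^{x_2})^2$. ∎

**Lemma 5.2.** *Let $N=2q+1$ be a prime greater than $4t$. For every integer $m>56t^2$, the string $W(mq,m,mq)$ is $(O,t)$-robust.*

*Proof.* Suppose that at most $t$ operations turn $W=W(mq,m,mq)$ into $W'=V^r$ with $r\ge2$. Call an occurrence of $b$ in $W'$ *old* if it is an occurrence from $W$ that no operation touched, and *new* otherwise. There are between $2t$ and $3t$ old occurrences and at most $t$ new ones. Since $r$ divides the total number of occurrences of $b$, we have $2\le r\le4t<N$.

The length of $W$ is within $3t$ of $Nm$, and each $b$ in $W$ is within $3t$ of a multiple of $m$. The operations change the length, and the position of each surviving letter, by at most $t$. Therefore:

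- $|W'|$ is within $4t$ of $Nm$, and so $|V|$ is within $2t$ of $Nm/r$;
- each old occurrence is within $4t$ of a multiple of $m$.

Let $i$ be the position of an old occurrence, and put $i'=(i+|V|)\bmod|W'|$. Since $W'=V^r$, position $i'$ also holds $b$. As $i'$ equals $i+|V|$ or $i+|V|-|W'|$, it is within $4t+2t+4t=10t$ of $Nm/r+jm$ for some integer $j$.

The number $N/r$ is not an integer, because $N$ is prime. Hence the distance from $i'$ to any multiple of $m$ is at least

$$\frac mr-10t\;\ge\;\frac m{4t}-10t\;>\;4t .$$

The occurrence at $i'$ is thus new. The map $i\mapsto i'$ is injective, so there are at least $2t$ new occurrences, a contradiction. ∎

*Proof of Theorem 1.2.* Suppose that the language is context-free. By Lemma 2.2, so is the set

$$S=\{x\ge(s,s,s):W(x)\text{ is }(O,t)\text{-robust}\}.$$

By Lemma 5.1, the forms $x_2+x_3-x_1$ and $x_1+x_2-x_3$ are walls of $S$, and $(1,1,1)$ is not stable. By Lemma 5.2, some vector $(q,1,q)$ is stable. This contradicts Lemma 3.3. ∎

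## 6 Strings That Are Primitive up to an Involution

We prove a separation statement that also covers primitive non-palindromes.

**Lemma 6.1.** *Let $\theta$ be an antimorphic involution with at least two orbits. If a context-free language contains all $\theta$-primitive strings of even length, then it contains a non-empty string of the form $VV$ or $V\theta(V)$.*

*Proof.* Suppose that $L$ is a counterexample. Choose letters $a,b$ in different orbits, and put $G=a\,\theta(a)$ and $B=b\,\theta(b)$. Both strings are fixed by $\theta$. Let

$$W(x)=G^{x_1}\,B\,G^{x_2}\,B\,G^{x_3},\qquad S=\{x\in\mathbb N^3:W(x)\in L\}.$$

The set $S$ is context-free by Lemma 2.2, and every $W(x)$ has even length.

If $x_1=x_3$, then $W(x)$ is fixed by $\theta$. It therefore equals $V\theta(V)$, where $V$ is its first half. If $x_2=x_1+x_3$, then $W(x)=(G^{x_1}BG^{x_3})^2$. Hence $x_1-x_3$ and $x_1+x_3-x_2$ are walls of $S$.

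We claim that $W=W(3m,3m,m)$ is $\theta$-primitive for every $m\ge1$. Call a position *marked* if its letter lies in the orbit of $b$. The string $W$ has length $14m+4$, and its marked positions are

$$6m,\quad 6m+1,\quad 12m+2,\quad 12m+3 .$$

Suppose that $W\in V\{V,\theta(V)\}^{r-1}$ with $r\ge2$. The strings $V$ and $\theta(V)$ have equally many marked positions, so $r$ divides $4$. There are three cases.

- If $r=4$, the first quarter of $W$ contains a marked position. This is impossible, since $6m\ge(14m+4)/4$.
- If $W=VV$, the first marked positions of the two halves differ by $|V|=7m+2$. They differ by $6m+2$.
- If $W=V\theta(V)$, then $W$ is fixed by $\theta$. Its longest unmarked prefix and suffix then have equal lengths. These lengths are $6m$ and $2m$.

This proves the claim. It follows that $(3,3,1)$ is stable for $S$, which contradicts Lemma 3.4. ∎

*Proof of Theorem 1.3.* Suppose that $\theta$ has a single orbit. Every string of length at least two lies in $a\{a,\theta(a)\}^+$, where $a$ is its first letter. The $\theta$-primitive strings are then exactly the letters, so they form a finite language.

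If $\theta$ has at least two orbits, the language is not context-free by Lemma 6.1, since no string $VV$ or $V\theta(V)$ is $\theta$-primitive. ∎

**Corollary 6.2.** *The primitive strings over $\Sigma$ that are not palindromes do not form a context-free language.*

*Proof.* Let $\theta$ be reversal, which has $|\Sigma|\ge2$ orbits. Every $\theta$-primitive string of even length is primitive and is not a palindrome. On the other hand, $VV$ is not primitive and $V\theta(V)$ is a palindrome. The result follows from Lemma 6.1. ∎
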